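\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={15cm, 25cm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Wext}{\widetilde{W}}
\newcommand{\Hext}{\widetilde{\mathcal{H}}}
\newcommand{\WJ}{\mathbb{W}^J}
\newcommand{\WJaff}{W_J^{\mathrm{aff}}}
\newcommand{\HJaff}{\mathcal{H}_J^{\mathrm{aff}}}
\newcommand{\zJ}{\zeta_J}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sBC}{\mathsf{BC}}
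\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\la}{\lambda}
\newcommand{\dsh}{d_{\mathrm{sh}}}
\newcommand{\dlo}{d_{\mathrm{lo}}}

\title{On Shi coordinates and the $J$-folded alcove path formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Guilhot, Little and Parkinson constructed representations of affine Hecke algebras whose matrix entries count $J$-folded alcove paths, identified them with induced representations, and determined which are bounded. We give short proofs of these results, for all types and parameters, using a monomial in the Shi coordinates of an alcove.
\end{abstract}

\tableofcontents

\section{Introduction}

Alcoves have been used to describe modules over affine Hecke algebras since Lusztig introduced the periodic module~\cite{Lus:80}. Ram~\cite{Ram:06} expressed multiplication in these algebras by positively folded alcove paths, and G\"ortz~\cite{Goe:07} derived the Bernstein presentation from this calculus. Guilhot and Parkinson~\cite{GP:19,GP:19b} used paths confined to a strip in their work on Lusztig's conjectures in rank~$2$. The extension to every rank is the theory of \textit{$J$-folded alcove paths} of Guilhot, Little and Parkinson~\cite{GLP}. Their path formula has since been used to compute asymptotic algebras in affine types $\mathsf{A}$ and $\sB$, see \cite{CGLP:24,Par:26}. Both papers take the formula from~\cite{GLP}, and we know of no other proof in the same generality.

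The purpose of this paper is to give a simpler proof of the main results of~\cite{GLP}. Let $\Hext$ be the Hecke algebra of an extended affine Weyl group $\Wext$ with root system~$\Phi$. Fix a parabolic subsystem $\Phi_J$, with affine Weyl group $\WJaff$, and a $J$-parameter system $\sv=(\sv_\alpha)_{\alpha\in\Phi_J}$. The latter attaches a scalar $\sv_H$ to each wall~$H$. We realise the module $M_{J,\sv}$ of \cite{GLP} with one basis vector $\bm_w$ for each coset $\WJaff w$, and we put
$$
\kappa(w)=\prod_{\alpha\in\Phi_J^+}\sv_\alpha^{k_\alpha(w)},
$$
where $k_\alpha(w)$ is the integer part of $\langle\,\cdot\,,\alpha\rangle$ inside the alcove of $w$. These integers are the coordinates of Shi~\cite{Shi:87}. Let $(X_w)$ be the Bernstein-Lusztig basis. If the step from $w$ to $ws_i$ crosses the wall $H$ with sign $\epsilon=\pm1$, then
$$
X_wT_i^{\epsilon}=X_{ws_i},\qquad \bm_w\cdot T_i^{\epsilon}=\sv_H^{\epsilon}\bm_{ws_i},\qquad \kappa(ws_i)=\sv_H^{\epsilon}\kappa(w).
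$$
The first identity defines $X_w$, the second restates the proposed action, and the third is a property of the integer part. Together they show that $X_w\mapsto\kappa(w)\bm_w$ presents $M_{J,\sv}$ as a quotient of the regular module. The path formula and the description by induction follow in a few lines each.

The plan of mapping the regular module onto $M_{J,\sv}$ comes from \cite[Proposition~5.5]{GLP}, and our map is equal to the one used there. In \cite{GLP} its scalar factor is written in terms of a translation and an inversion set. The change of this factor across a wall is then computed in \cite[Lemmas 4.11--4.14 and~5.3]{GLP}, using the structure theory of \cite[\S3]{GLP} and a lemma checked from the classification of root systems. Separate case analyses then establish the action, the path formula, and the comparison with induction. With Shi coordinates and cosets, none of this is required. The same coordinates give the boundedness criterion directly from the paths, without the intertwiners and weight bases of~\cite{GLP}.

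Other ingredients are older. The modules are modelled on those of Deodhar~\cite{Deo:87} and Lusztig~\cite[Lemma~4.7]{Lus:97}. For equal parameters and the sign character, the action of translations and the relation to induction also go back to Lusztig; see Varagnolo's account~\cite[\S4]{Var:02} in type~$\mathsf{A}$. The monomial $\kappa$ is a weighted, multiplicative form of Lusztig's signed distance between alcoves~\cite{Lus:80}. Bounded one-dimensional representations are studied from another point of view in~\cite{GLP:25}.

In summary, we prove the three results listed as the main results of \cite{GLP}.
\begin{itemize}
\item The modules $M_{J,\sv}$ exist, and their matrix entries are sums over positively $J$-folded alcove paths (Theorems~\ref{thm:module} and~\ref{thm:path}; these are \cite[Theorems~5.1, 5.12 and~5.14]{GLP}).
\item They are induced from generic characters of Levi subalgebras, and every character of a Levi subalgebra is obtained by specialisation (Theorem~\ref{thm:induced} and Proposition~\ref{prop:all}; these are \cite[Theorem~5.20 and Remark~5.22]{GLP}).
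\item The bounded modules are classified by explicit linear inequalities (Theorem~\ref{thm:bound} and Proposition~\ref{prop:classify}; these are \cite[Theorem~6.9 and Proposition~6.11]{GLP}).
\end{itemize}

Section~\ref{sec:background} collects standard material, and Section~\ref{sec:paths} defines the paths and the monomial~$\kappa$. Section~\ref{sec:module} treats the modules, and Section~\ref{sec:bounded} treats boundedness. We assume only basic facts on root systems, reflection groups and the standard basis of a Hecke algebra. No result of \cite{GLP} is used, and we do not discuss its further results or its conjectures. The non-reduced system $\sBC_n$, which accounts for the algebras with three parameters, is allowed throughout.

\section{Background}\label{sec:background}

Here we fix notation, which mostly agrees with~\cite{GLP}. The facts about root systems and reflection groups are in \cite[Chapters~V and~VI]{Bou:02}.

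\subsection{Root systems, affine Weyl groups, and Shi coordinates}

Let $\Phi$ be an irreducible crystallographic root system spanning a Euclidean space $V$, with simple roots $\alpha_i$ for $i\in I=\{1,\ldots,n\}$, positive roots $\Phi^+$, highest root $\varphi$ and Weyl group~$W_0$. Put $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$. Define $\omega_i\in V$ by $\langle\omega_i,\alpha_j\rangle=\delta_{i,j}$, and let $P=\sum\ZZ\omega_i$ and $P^+=\sum\ZZ_{\geq0}\omega_i$. If $\Phi$ is not reduced then it has type $\sBC_n$, with positive roots $e_k\pm e_l$ ($k<l$), $e_k$ and $2e_k$, and with $\alpha_n=e_n$ and $\varphi=2e_1$.

A \textit{wall} is a hyperplane $H_{\alpha,m}=\{z\in V\mid\langle z,\alpha\rangle=m\}$ with $\alpha\in\Phi$ and $m\in\ZZ$. For $\alpha\in\Phi^+$ its \textit{positive side} is given by $\langle z,\alpha\rangle\geq m$. The reflection in a wall $H$ is written~$s_H$. The walls cut $V$ into alcoves, one of which is
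$$
A_0=\{z\in V\mid 0\leq\langle z,\alpha\rangle\leq1\text{ for all }\alpha\in\Phi^+\}.
$$
The reflections $s_i$ in $H_{\alpha_i,0}$ ($i\in I$) and $s_0$ in $H_{\varphi,1}$ generate the affine Weyl group~$W$. The extended affine Weyl group is $\Wext=P\rtimes W_0=W\rtimes\Sigma$, where $\Sigma$ is the stabiliser of~$A_0$. We write $t_\la$ for translation by $\la$. The length $\ell(w)$ is the number of walls separating $A_0$ from $wA_0$, and an expression $w=s_{i_1}\cdots s_{i_\ell}\sigma$ with $\sigma\in\Sigma$ is \textit{reduced} if $\ell=\ell(w)$.

For $w\in\Wext$ and $i\in\{0\}\cup I$, exactly one wall $H(w,i)$ separates $wA_0$ from $ws_iA_0$. Its reflection is $ws_iw^{-1}$, and $H(gw,i)=gH(w,i)$ for $g\in\Wext$. The \textit{sign} $\epsilon(w,i)$ of the crossing is $1$ if $ws_iA_0$ is on the positive side of this wall, and $-1$ otherwise. If $s_{i_1}\cdots s_{i_\ell}$ is reduced, then each \textit{straight path} $x,xs_{i_1},\ldots,xs_{i_1}\cdots s_{i_\ell}$ crosses the walls separating its two end alcoves once each, and crosses no others.

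Fix an interior point $o$ of $A_0$. The \textit{Shi coordinates} of $w\in\Wext$ are
$$
k_\alpha(w)=\lfloor\langle w(o),\alpha\rangle\rfloor\qquad(\alpha\in\Phi^+).
$$
They depend only on the alcove $wA_0$. We have $k_\alpha(t_\la)=\langle\la,\alpha\rangle$ for $\la\in P$, and
\begin{equation}\label{eq:shi}
k_\alpha(ws_i)-k_\alpha(w)=\begin{cases}\epsilon(w,i)&\text{if $H(w,i)=H_{\alpha,m}$ for some $m\in\ZZ$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Parabolic subgroups}

For $J\subseteq I$ let $\Phi_J$ be the set of roots in the span of $\{\alpha_j\mid j\in J\}$, let $W_J$ be its Weyl group, and let $Q_J=\sum_{\alpha\in\Phi_J}\ZZ\alpha^\vee$. The minimal length representatives of $W_J\backslash W_0$ form the set $W^J=\{u\in W_0\mid u^{-1}\Phi_J^+\subseteq\Phi^+\}$. Thus each $w\in\Wext$ is uniquely of the form
$$
w=t_\la yu\qquad(\la\in P,\ y\in W_J,\ u\in W^J),
$$
and we write $\wt(w)=\la$ and $\theta^J(w)=u$.

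A \textit{$J$-wall} is a wall $H_{\alpha,m}$ with $\alpha\in\Phi_J$. The reflections in the $J$-walls generate the group $\WJaff=Q_J\rtimes W_J$. The larger group $\Wext_J=P\rtimes W_J$ permutes the $J$-walls, and therefore normalises~$\WJaff$. Since $W_J$ permutes $\Phi^+\setminus\Phi_J$, we have
\begin{equation}\label{eq:sign}
\epsilon(gw,i)=\epsilon(w,i)\quad\text{if $g\in\Wext_J$ and $H(w,i)$ is not a $J$-wall.}
\end{equation}

\subsection{Affine Hecke algebras}

Let $\sR=\ZZ[\sq_0^{\pm1},\ldots,\sq_n^{\pm1}]$, where $\sq_i$ and $\sq_j$ are identified if $s_i$ and $s_j$ are conjugate in~$\Wext$. The Hecke algebra $\Hext$ has an $\sR$-basis $(T_w)_{w\in\Wext}$ with $T_wT_{w'}=T_{ww'}$ when $\ell(ww')=\ell(w)+\ell(w')$, and with $(T_i-\sq_i)(T_i+\sq_i^{-1})=0$ for $T_i=T_{s_i}$. In particular
$$
T_i^{-1}=T_i-(\sq_i-\sq_i^{-1}).
$$
The next lemma is from \cite{Goe:07,Ram:06}, and amounts to the existence of the periodic module~\cite{Lus:80}. We recall the usual argument by translation into the dominant chamber.

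\begin{lemma}\label{lem:X}
There is an $\sR$-basis $(X_w)_{w\in\Wext}$ of $\Hext$ with $X_e=1$ and
$$
X_wT_i^{\epsilon(w,i)}=X_{ws_i},\qquad X_wT_\sigma=X_{w\sigma}\qquad(i\in\{0\}\cup I,\ \sigma\in\Sigma).
$$
\end{lemma}

\begin{proof}
A word for $w$ in the $s_i$ and the elements of $\Sigma$ determines a path from $e$ to~$w$. Let $X$ be the product with a factor $T_i^\epsilon$ for each letter $s_i$ crossed with sign $\epsilon$, and a factor $T_\sigma$ for each letter~$\sigma$. Choose $\mu\in P$ so that $t_\mu$ moves the whole path into the dominant chamber. Translation preserves signs, and inside this chamber a crossing is positive exactly when it increases length. Hence $T_{t_\mu}X=T_{t_\mu w}$. A single $\mu$ serves for any two words, so $X_w=X$ is well defined, and the relations are clear. A reduced word shows that $X_w-T_w$ is a combination of elements $T_{w'}$ with $\ell(w')<\ell(w)$, so the $X_w$ form a basis.
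\end{proof}

Write $X^\la=X_{t_\la}$. Along a reduced word for $t_\la$ with $\la\in P^+$ all crossings are positive, and along one for $y\in W_0$ all are negative. In these cases $X^\la=T_{t_\la}$ and $X_y=T_{y^{-1}}^{-1}$.

\section{$J$-parameter systems and $J$-folded alcove paths}\label{sec:paths}

We now fix $J\subseteq I$ and recall the combinatorial definitions of \cite[\S4]{GLP}, phrased in terms of labels on walls.

\subsection{$J$-parameter systems and the monomial $\kappa$}

\begin{defn}
A \textit{$J$-parameter system} is a family $\sv=(\sv_\alpha)_{\alpha\in\Phi_J}$ of units of $\sR$, constant on $W_J$-orbits, such that
$$
\sv_{\alpha_j}\sv_{2\alpha_j}\in\{\sq_j,-\sq_j^{-1}\}\ \text{ for $j\in J$},\qquad \sv_{2\alpha_n}\in\{\sq_0,-\sq_0^{-1}\}\ \text{ if $2\alpha_n\in\Phi_J$}.
$$
Here $\sv_\alpha$ is read as $1$ when $\alpha\notin\Phi_J$.
\end{defn}

\begin{defn}
The \textit{label} $\sv_H$ of a wall $H$ is the product of the $\sv_\alpha$ over those $\alpha\in\Phi_J^+$ for which $H=H_{\alpha,m}$ with $m\in\ZZ$. For $w\in\Wext$ and $\la\in P$ put
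$$
\kappa(w)=\prod_{\alpha\in\Phi_J^+}\sv_\alpha^{k_\alpha(w)}\qquad\text{and}\qquad \sv^\la=\kappa(t_\la)=\prod_{\alpha\in\Phi_J^+}\sv_\alpha^{\langle\la,\alpha\rangle}.
$$
\end{defn}

\begin{example}
A wall that is not a $J$-wall has label~$1$. If $\Phi$ is reduced then $H_{\alpha,m}$ has label~$\sv_\alpha$. In type $\sBC_n$ the wall $H_{2e_k,m}$ has label $\sv_{e_k}\sv_{2e_k}$ for even $m$, and $\sv_{2e_k}$ for odd~$m$.
\end{example}

\begin{lemma}\label{lem:labels}
Let $H=H(w,i)$ and $\epsilon=\epsilon(w,i)$. Then
\begin{enumerate}
\item[$(1)$] $\kappa(ws_i)=\sv_H^\epsilon\kappa(w)$;
\item[$(2)$] $\sv_{gH}=\sv_H$ for all $g\in\Wext_J$;
\item[$(3)$] if $H$ is a $J$-wall then $\sv_H\in\{\sq_i,-\sq_i^{-1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from~(\ref{eq:shi}). For (2), the element $t_\la y$ with $y\in W_J$ maps $H_{\alpha,m}$ to $H_{y\alpha,m+\langle\la,y\alpha\rangle}$, and $\sv_{\pm y\alpha}=\sv_\alpha$.

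For (3), each root of $\Phi_J$ is $W_J$-conjugate to $\alpha_j$ or $2\alpha_j$ for some $j\in J$. After a further translation by a multiple of $\omega_j$, we may assume by (2) that $H=H_{\alpha_j,0}$, or that $2\alpha_n\in\Phi_J$ and $H=H_{2\alpha_n,1}$. In the first case $\sv_H=\sv_{\alpha_j}\sv_{2\alpha_j}$, and $ws_iw^{-1}=s_j$ gives $\sq_i=\sq_j$. In the second case $\sv_H=\sv_{2\alpha_n}$, and $\sq_i=\sq_0$ because $H$ is a $W_0$-image of $H_{\varphi,1}$.
\end{proof}

\subsection{$J$-folded alcove paths}

The \textit{fundamental $J$-alcove} is $\cA_J=\{z\in V\mid0\leq\langle z,\alpha\rangle\leq1\text{ for all }\alpha\in\Phi_J^+\}$. Put
$$
\WJ=\{x\in\Wext\mid xA_0\subseteq\cA_J\}=\{x\in\Wext\mid k_\alpha(x)=0\text{ for all }\alpha\in\Phi_J^+\}.
$$
This set contains $W^J$. For $x\in\WJ$, we have $xs_i\notin\WJ$ exactly when $H(x,i)$ is a $J$-wall.

\begin{defn}\label{defn:path}
Let $\vec w=s_{i_1}\cdots s_{i_\ell}\sigma$. A \textit{positively $J$-folded alcove path of type $\vec w$} is a sequence $p=(x_0,\ldots,x_\ell,x_\ell\sigma)$ in $\WJ$ such that step $k$, with $H_k=H(x_{k-1},i_k)$, is one of the following for each $1\leq k\leq\ell$:
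\begin{enumerate}
\item[$(1)$] a \textit{crossing}, of mass $1$, where $x_k=x_{k-1}s_{i_k}$ (so $H_k$ is not a $J$-wall);
\item[$(2)$] a \textit{fold}, of mass $\sq_{i_k}-\sq_{i_k}^{-1}$, where $x_k=x_{k-1}$, $H_k$ is not a $J$-wall, and $\epsilon(x_{k-1},i_k)=-1$;
\item[$(3)$] a \textit{bounce}, of mass $\sv_{H_k}$, where $x_k=x_{k-1}$ and $H_k$ is a $J$-wall.
\end{enumerate}
The \textit{$\sv$-mass} $\cQ_{J,\sv}(p)$ is the product of the masses of the steps, and $\mathrm{end}(p)=x_\ell\sigma$. The set of such paths with $x_0=x$ is denoted $\cP_J(\vec w,x)$.
\end{defn}

\section{The $\Hext$-modules $M_{J,\sv}$}\label{sec:module}

This section contains the construction of the modules (Theorem~\ref{thm:module}), the path formula (Theorem~\ref{thm:path}), and the comparison with induction (Theorem~\ref{thm:induced}). Let $\sR[\zJ]$ be the group ring of $P/Q_J$ over $\sR$, and write $\zJ^\la$ for the element corresponding to $\la+Q_J$.

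\subsection{Construction of the module}

\begin{thm}\label{thm:module}
Let $\sv$ be a $J$-parameter system, and let $M_{J,\sv}$ be the free $\sR[\zJ]$-module with basis $(\bm_u)_{u\in W^J}$. There is an $\sR[\zJ]$-linear right action of $\Hext$ on $M_{J,\sv}$ with
\begin{align*}
\bm_u\cdot T_i&=\begin{cases}
\zJ^{\wt(us_i)}\bm_{\theta^J(us_i)}&\text{if $us_i\in\WJ$ and $\epsilon(u,i)=1$,}\\
\zJ^{\wt(us_i)}\bm_{\theta^J(us_i)}+(\sq_i-\sq_i^{-1})\bm_u&\text{if $us_i\in\WJ$ and $\epsilon(u,i)=-1$,}\\
\sv_{H(u,i)}\bm_u&\text{if $us_i\notin\WJ$,}
\end{cases}\\
\bm_u\cdot T_\sigma&=\zJ^{\wt(u\sigma)}\bm_{\theta^J(u\sigma)}
\end{align*}
for all $u\in W^J$, $i\in\{0\}\cup I$ and $\sigma\in\Sigma$.
\end{thm}

\begin{proof}
For every $w\in\Wext$ put $\bm_w=\zJ^{\wt(w)}\bm_{\theta^J(w)}$. Then $\zJ^\la\bm_w=\bm_{t_\la w}$. The coset $\WJaff t_\la yu$ consists of the elements $t_{\la+\gamma}y'u$ with $\gamma\in Q_J$ and $y'\in W_J$. So $\bm_w$ depends only on $\WJaff w$, and the distinct cosets give an $\sR$-basis of~$M_{J,\sv}$.

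Writing $H=H(w,i)$ and $\epsilon=\epsilon(w,i)$, define $\sR$-linear operators by $\bm_w\cdot T_\sigma=\bm_{w\sigma}$ and
\begin{equation}\label{eq:action}
\bm_w\cdot T_i=\begin{cases}
\bm_{ws_i}&\text{if $H$ is not a $J$-wall and $\epsilon=1$,}\\
\bm_{ws_i}+(\sq_i-\sq_i^{-1})\bm_w&\text{if $H$ is not a $J$-wall and $\epsilon=-1$,}\\
\sv_H\bm_w&\text{if $H$ is a $J$-wall.}
\end{cases}
\end{equation}
By (\ref{eq:sign}) and Lemma~\ref{lem:labels}(2), replacing $w$ by $gw$ with $g\in\Wext_J$ changes neither the case nor the coefficients. Taking $g\in\WJaff$ shows that the operators are well defined, and taking $g=t_\la$ shows that they are $\sR[\zJ]$-linear. For $w\in W^J$ they give the formulae in the statement.

Let $\bm\cdot T_i^{-1}$ stand for $\bm\cdot T_i-(\sq_i-\sq_i^{-1})\bm$. Then (\ref{eq:action}) becomes the single formula
$$
\bm_w\cdot T_i^\epsilon=\sv_H^\epsilon\bm_{ws_i}.
$$
Indeed, if $H$ is not a $J$-wall then $\sv_H=1$. If it is, then $\bm_{ws_i}=\bm_{s_Hw}=\bm_w$, and $\sv_H-(\sq_i-\sq_i^{-1})=\sv_H^{-1}$ by Lemma~\ref{lem:labels}(3).

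Define an $\sR$-linear surjection $\varpi:\Hext\to M_{J,\sv}$ by $\varpi(X_w)=\kappa(w)\bm_w$. Lemmas~\ref{lem:X} and~\ref{lem:labels}(1) give
$$
\varpi(X_wT_i^\epsilon)=\kappa(ws_i)\bm_{ws_i}=\kappa(w)\sv_H^\epsilon\bm_{ws_i}=\varpi(X_w)\cdot T_i^\epsilon.
$$
On both sides $T_i$ and $T_i^{-1}$ differ by the same scalar, so $\varpi(hT_i)=\varpi(h)\cdot T_i$ for all $h\in\Hext$. Also $\varpi(hT_\sigma)=\varpi(h)\cdot T_\sigma$, since $\kappa(w\sigma)=\kappa(w)$. The $T_i$ and $T_\sigma$ generate $\Hext$. Hence $\ker\varpi$ is a right ideal, and our operators give the action of these generators on $\Hext/\ker\varpi\cong M_{J,\sv}$.
\end{proof}

We denote this representation by $\pi_{J,\sv}$, and keep the notation $\bm_w$. Since $\varpi(1)=\bm_e$, we have
\begin{equation}\label{eq:cyclic}
\bm_e\cdot X_w=\kappa(w)\bm_w\qquad\text{for all $w\in\Wext$}.
\end{equation}

\begin{remark}
The scalar $\sv_{H(u,i)}$ is $\sv_{u\alpha_i}\sv_{2u\alpha_i}$ for $i\in I$, and $\sv_{u\varphi}$ for $i=0$, as in \cite[Theorem~5.1]{GLP}. Our coefficient ring imposes $\zJ^\gamma=1$ for all $\gamma\in Q_J$, which is the relation used in~\cite{GLP}. When $\Phi_J$ is not reduced this includes $\gamma=\alpha_n^\vee/2$.
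\end{remark}

\subsection{The path formula}

Call $\sF\subseteq\WJ$ a \textit{fundamental domain} if it meets each coset $\Wext_Jw$ exactly once. (In \cite{GLP} these sets appear as fundamental domains for the action of $\mathbb{T}_J=\Wext_J\cap\WJ$ on~$\WJ$.) Then $\theta^J:\sF\to W^J$ is a bijection, so $(\bm_u)_{u\in\sF}$ is an $\sR[\zJ]$-basis of~$M_{J,\sv}$. Matrix entries are defined by $\bm_u\cdot h=\sum_{u'\in\sF}[\pi_{J,\sv}(h)]_{u,u'}\bm_{u'}$.

If $\mathrm{end}(p)=t_\la yu'$ with $\la\in P$, $y\in W_J$ and $u'\in\sF$, put $\wt(p,\sF)=\la$ and $\theta(p,\sF)=u'$. The basic case is $\sF=W^J$, where these are $\wt(\mathrm{end}(p))$ and $\theta^J(\mathrm{end}(p))$.

\begin{thm}\label{thm:path}
Let $\sF$ be a fundamental domain, and let $\vec w$ be a reduced expression for $w\in\Wext$. For $u,u'\in\sF$ we have
$$
[\pi_{J,\sv}(T_w)]_{u,u'}=\sum_{\substack{p\in\cP_J(\vec w,u)\\ \theta(p,\sF)=u'}}\cQ_{J,\sv}(p)\,\zJ^{\wt(p,\sF)}.
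$$
\end{thm}

\begin{proof}
For $x\in\WJ$, the terms of $\bm_x\cdot T_i$ in (\ref{eq:action}) correspond to the steps from $x$ allowed by Definition~\ref{defn:path}, and the coefficient of each term is the mass of the step. Applying the factors of $T_w=T_{i_1}\cdots T_{i_\ell}T_\sigma$ in turn gives
$$
\bm_u\cdot T_w=\sum_{p\in\cP_J(\vec w,u)}\cQ_{J,\sv}(p)\,\bm_{\mathrm{end}(p)},
$$
and $\bm_{\mathrm{end}(p)}=\zJ^{\wt(p,\sF)}\bm_{\theta(p,\sF)}$.
\end{proof}

\subsection{Induced representations}

The \textit{Levi subalgebra} $\cL_J\subseteq\Hext$ is generated by the $T_j$ with $j\in J$ and the $X^\la$ with $\la\in P$.

\begin{lemma}\label{lem:factor}
If $g\in\Wext_J$ and $x\in\WJ$ then $X_{gx}=X_gX_x$. In particular, $X_{t_\la w}=X^\la X_w$ for all $\la\in P$ and $w\in\Wext$.
\end{lemma}

\begin{proof}
A straight path of reduced type from $e$ to $x$ crosses no $J$-wall. By (\ref{eq:sign}) its image under $g$ has the same signs, so Lemma~\ref{lem:X} gives the first statement. The second is the case $J=\emptyset$.
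\end{proof}

\begin{thm}\label{thm:induced}
There is an $\sR$-algebra homomorphism $\psi_{J,\sv}:\cL_J\to\sR[\zJ]$ with
$$
\psi_{J,\sv}(T_j)=\sv_{\alpha_j}\sv_{2\alpha_j}\quad(j\in J),\qquad\psi_{J,\sv}(X^\la)=\sv^\la\zJ^\la\quad(\la\in P).
$$
The induced module $\sR[\zJ]\otimes_{\cL_J}\Hext$ has $\sR[\zJ]$-basis $(1\otimes X_u)_{u\in W^J}$, and $1\otimes X_u\mapsto\bm_u$ is an isomorphism of $\Hext$-modules onto~$M_{J,\sv}$.
\end{thm}

\begin{proof}
By (\ref{eq:action}) and (\ref{eq:cyclic}), the generators of $\cL_J$ act on $\bm_e$ by the displayed scalars. So $\psi_{J,\sv}$ exists, and $a\otimes h\mapsto a\bm_e\cdot h$ is a module homomorphism. For $u\in W^J$ it sends $1\otimes X_u$ to $\kappa(u)\bm_u=\bm_u$. The elements $1\otimes X_u$ span the induced module, because $X_{t_\la yu}=X^\la X_yX_u$ by Lemma~\ref{lem:factor} and $X^\la X_y\in\cL_J$ for $y\in W_J$. A spanning family that maps to a basis is a basis, and the map is then an isomorphism.
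\end{proof}

Conversely, every character of $\cL_J$ is a specialisation of some $\psi_{J,\sv}$.

\begin{prop}\label{prop:all}
Let $\sR'\supseteq\sR$ be an integral domain, and let $\chi:\cL_J\to\sR'$ be an $\sR$-algebra homomorphism. Then $\chi$ is the composite of some $\psi_{J,\sv}$ with an $\sR$-algebra homomorphism $\sR[\zJ]\to\sR'$. The module induced from $\chi$ is therefore $\sR'\otimes_{\sR[\zJ]}M_{J,\sv}$.
\end{prop}

\begin{proof}
We first derive two standard relations from Lemma~\ref{lem:factor}, applied to one-element subsets of~$J$. If $j\in J$ and $2\alpha_j\notin\Phi$, then $x=t_{\omega_j}s_j$ lies in $\mathbb{W}^{\{j\}}$, and so
$$
X^{\omega_j-\alpha_j^\vee}=X_{s_jx}=T_j^{-1}X^{\omega_j}T_j^{-1}.
$$
Thus any character of $\cL_J$ has the same value on $X^{\alpha_j^\vee}$ as on~$T_j^2$. If $2\alpha_n\in\Phi_J$, let $r=t_{e_n}s_n$ be the reflection in $H_{2\alpha_n,1}$, and choose $x\in W_0$ with $xe_1=e_n$. Then $x\in\mathbb{W}^{\{n\}}$, $rx=xs_0$ and $\epsilon(x,0)=1$, so $X_rX_x=X_xT_0$. Thus $X_r=X^{e_n}T_n^{-1}$ satisfies the quadratic relation of~$T_0$.

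The quadratic relations give $\chi(T_j)\in\{\sq_j,-\sq_j^{-1}\}$ for $j\in J$, and $\chi(X_r)\in\{\sq_0,-\sq_0^{-1}\}$ if $2\alpha_n\in\Phi_J$. If $\alpha_j$ and $\alpha_{j'}$ are $W_J$-conjugate, then $j$ and $j'$ are joined by a chain of simple bonds in $J$, and the braid relations give $\chi(T_j)=\chi(T_{j'})$. Hence there is a $J$-parameter system with $\sv_{\alpha_j}\sv_{2\alpha_j}=\chi(T_j)$, and with $\sv_{2\alpha_n}=\chi(X_r)$ if $2\alpha_n\in\Phi_J$.

Now $\chi$ and $\psi_{J,\sv}$ agree on the $T_j$, so $\chi(X^{\alpha_j^\vee})=\sv^{\alpha_j^\vee}$ for $j\in J$ with $2\alpha_j\notin\Phi$. If $2\alpha_n\in\Phi_J$ then also $\chi(X^{e_n})=\sv_{\alpha_n}\sv_{2\alpha_n}^2=\sv^{e_n}$, since the contributions of $e_k+e_n$ and $e_k-e_n$ to $\sv^{e_n}$ cancel. These coroots generate $Q_J$, and so $\zJ^\la\mapsto\sv^{-\la}\chi(X^\la)$ is the required homomorphism.
\end{proof}

\section{Bounded representations}\label{sec:bounded}

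From now on we specialise $\sq_i=\sq^{L(s_i)}$, where the $L(s_i)$ are positive integers, and $\deg$ denotes degree in~$\sq$. Each $\sv_\alpha$ then has the form $\pm\sq^{d_\alpha}$ with $d_\alpha\in\ZZ$.

\subsection{Boundedness}

The representation $\pi_{J,\sv}$ is \textit{bounded} if the entries of all the matrices $\pi_{J,\sv}(T_w)$, $w\in\Wext$, have degrees bounded above by one constant. This does not depend on the basis, and we use $(\bm_u)_{u\in W^J}$.

There is a parallel notion for $\psi_{J,\sv}$. The Coxeter generators of $\WJaff$ are the reflections in the walls bounding $\cA_J$. These walls are $H_{\alpha_j,0}$ for $j\in J$, and $H_{\beta,1}$ for $\beta$ the highest root of an irreducible component of~$\Phi_J$. The corresponding generators of the \textit{$J$-affine Hecke algebra} $\HJaff\subseteq\cL_J$ are $T_j$ and $X^{\beta^\vee}T_{s_\beta}^{-1}$, where $s_\beta$ is the reflection in $H_{\beta,0}$. For $y\in\WJaff$ let $T'_y$ be the product of these generators along a reduced word for~$y$. We call $\psi_{J,\sv}$ \textit{bounded on $\HJaff$} if $\deg\psi_{J,\sv}(T'_y)$ is bounded above.

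Both notions are governed by the labels of separating walls. For $x,x'\in\Wext$, the product of the labels of the walls separating $xA_0$ from $x'A_0$ is
$$
\sv(x,x')=\prod_{\alpha\in\Phi_J^+}\sv_\alpha^{|k_\alpha(x')-k_\alpha(x)|}.
$$
Put
$$
f(z)=\sum_{\alpha\in\Phi_J^+}d_\alpha|\langle z,\alpha\rangle|\quad(z\in V),\qquad D=\sum_{\alpha\in\Phi_J^+}|d_\alpha|.
$$
The integer $k_\alpha(x')-k_\alpha(x)$ differs from $\langle x'(o)-x(o),\alpha\rangle$ by less than $1$, and therefore
\begin{equation}\label{eq:estimate}
\deg\sv(x,x')\leq f\big(x'(o)-x(o)\big)+D.
\end{equation}

\begin{lemma}\label{lem:psi}
We have $\psi_{J,\sv}(T'_y)=\sv(e,y)$ for all $y\in\WJaff$.
\end{lemma}

\begin{proof}
The generator attached to a wall $H$ bounding $\cA_J$ is sent to~$\sv_H$. For $T_j$ this is part of Theorem~\ref{thm:induced}. For $H=H_{\beta,1}$ the generator is $X_{s_H}$, which is sent to $\kappa(s_H)$ by~(\ref{eq:cyclic}). This equals $\sv_H$, since $H$ is the only $J$-wall separating $\cA_J$ from $s_H\cA_J$ and $\cA_J$ lies on its negative side. If $y=s_{H_1}\cdots s_{H_m}$ is reduced in $\WJaff$, then the $J$-walls separating $\cA_J$ from $y\cA_J$ are the $m$ distinct walls $s_{H_1}\cdots s_{H_{k-1}}H_k$. By Lemma~\ref{lem:labels}(2) their labels are $\sv_{H_1},\ldots,\sv_{H_m}$.
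\end{proof}

As in the proof of \cite[Theorem~6.9]{GLP}, we estimate the mass of a path by cutting it at its folds. It is well known that the number of folds is bounded (see \cite[Lemma~6.2]{GP:19} for $J=\emptyset$), and we include a direct argument.

\begin{lemma}\label{lem:folds}
Let $p$ be a positively $J$-folded alcove path of reduced type.
\begin{enumerate}
\item[$(1)$] The mass of a run of consecutive steps with no fold is $\sv(x,x')$ for some $x,x'\in\Wext$.
\item[$(2)$] The path $p$ has fewer than $|W^J|$ folds.
\end{enumerate}
\end{lemma}

\begin{proof}
In the notation of Definition~\ref{defn:path}, put $w_k=s_{i_1}\cdots s_{i_k}$ and $g_k=x_kw_k^{-1}$. Then $H_k=g_{k-1}H(w_{k-1},i_k)$. At a crossing $g_k=g_{k-1}$, while at a fold or bounce $g_k=s_{H_k}g_{k-1}$.

(1) Suppose that the steps $k$ with $a<k\leq b$ contain no fold. Each has mass $\sv_{H_k}$, and $g_{k-1}\in\WJaff g_a$. By Lemma~\ref{lem:labels}(2) this mass is the label of $H(g_aw_{k-1},i_k)$. These are the walls crossed by the straight path $g_aw_a,\ldots,g_aw_b$, which has reduced type. So the product of the masses is $\sv(g_aw_a,g_aw_b)$.

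(2) Put $\eta=\sum_{i\in I\setminus J}\omega_i$ and $z_k=g_kw_\ell(o)-g_k(o)$. Since $W_J$ fixes $\eta$, the number
$$
h_k=\langle z_k,\eta\rangle=\big\langle\theta^J(g_k)(w_\ell(o)-o),\eta\big\rangle
$$
has at most $|W^J|$ possible values, and is unchanged by crossings and bounces. Suppose that step $k$ is a fold on $H_k=H_{\alpha,m}$, where $\alpha\in\Phi^+\setminus\Phi_J$. The straight path $g_{k-1},g_{k-1}w_1,\ldots,g_{k-1}w_\ell$ crosses $H_k$ only at step $k$, and does so negatively. Hence $\langle z_{k-1},\alpha\rangle<0$. As $g_k=s_{H_k}g_{k-1}$, we obtain
$$
h_k-h_{k-1}=-\langle z_{k-1},\alpha\rangle\langle\alpha^\vee,\eta\rangle>0.
$$
Thus $h_k$ increases strictly at each fold, which proves~(2).
\end{proof}

\subsection{Classification of the bounded modules}

Conditions (1)--(6) below are those of \cite[Theorem~6.9]{GLP}. We add (7) to connect them.

\begin{thm}\label{thm:bound}
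For a $J$-parameter system $\sv$, the following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $\pi_{J,\sv}$ is bounded;
\item[$(2)$] $\deg\sv^\la\leq0$ for all $\la\in P^+$;
\item[$(3)$] $\deg\sv^{\omega_j}\leq0$ for all $j\in J$;
\item[$(4)$] $\deg\sv^{u\la}\leq0$ for all $\la\in P^+$ and $u\in W^J$;
\item[$(5)$] $\psi_{J,\sv}$ is bounded on $\HJaff$;
\item[$(6)$] $\deg\cQ_{J,\sv}(p)$ is bounded above on the positively $J$-folded alcove paths of reduced type;
\item[$(7)$] $f(z)\leq0$ for all $z\in V$.
\end{enumerate}
\end{thm}

\begin{proof}
Call $z\in V$ \textit{$J$-dominant} if $\langle z,\alpha_j\rangle\geq0$ for all $j\in J$. For such $z$, expanding each $\alpha\in\Phi_J^+$ as $\sum_{j\in J}\langle\omega_j,\alpha\rangle\alpha_j$ gives
\begin{equation}\label{eq:linear}
f(z)=\sum_{\alpha\in\Phi_J^+}d_\alpha\langle z,\alpha\rangle=\sum_{j\in J}\langle z,\alpha_j\rangle\deg\sv^{\omega_j}.
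\end{equation}

(1)$\Rightarrow$(2). For $\la\in P^+$ and $m\geq1$ we have $T_{t_{m\la}}=X^{m\la}$. By (\ref{eq:cyclic}) its $(e,e)$-entry is $\sv^{m\la}\zJ^{m\la}$, of degree $m\deg\sv^\la$.

(2)$\Rightarrow$(3)$\Rightarrow$(7). The first implication is trivial. The second follows from (\ref{eq:linear}), because $f$ is $W_J$-invariant and every $W_J$-orbit contains a $J$-dominant vector.

(7)$\Rightarrow$(6)$\Rightarrow$(1). Lemma~\ref{lem:folds} and (\ref{eq:estimate}) give $\deg\cQ_{J,\sv}(p)\leq|W^J|\,(D+\max_iL(s_i))$. The second implication follows from Theorem~\ref{thm:path}.

(7)$\Rightarrow$(4)$\Rightarrow$(2). If $\la\in P^+$ and $u\in W^J$ then $u\la$ is $J$-dominant, so $\deg\sv^{u\la}=f(u\la)$. For the second implication take $u=e$.

(7)$\Rightarrow$(5)$\Rightarrow$(3). Lemma~\ref{lem:psi} and (\ref{eq:estimate}) give $\deg\psi_{J,\sv}(T'_y)\leq D$. For the second implication fix $j\in J$. The Cartan matrix of $\Phi_J$ is invertible over $\mathbb{Q}$, so for arbitrarily large integers $m$ there is $\gamma\in Q_J$ with $\langle\gamma,\alpha\rangle=m\langle\omega_j,\alpha\rangle$ for all $\alpha\in\Phi_J$. Then $\psi_{J,\sv}(T'_{t_\gamma})=\sv(e,t_\gamma)$ has degree $m\deg\sv^{\omega_j}$.
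\end{proof}

It remains to write out condition~(3). In a reduced component of $\Phi_J$ with two root lengths, let $\dsh$ and $\dlo$ be the values of $d_\alpha$ on short and long roots. In a component of type $\sB_r$, $\sC_r$ or $\sBC_r$, taken in its standard coordinates, put $d'=d_{e_k\pm e_l}$ and $d''=d_{e_k}+2d_{2e_k}$, where absent roots contribute~$0$.

\begin{prop}\label{prop:classify}
The representation $\pi_{J,\sv}$ is bounded if and only if each irreducible component of $\Phi_J$ satisfies the condition for its type below.
$$
\begin{array}{|c|c|}\hline
\text{simply laced}&d_\alpha<0\\ \hline
\sB_r,\ \sC_r,\ \sBC_r&(r-1)d'+d''\leq0\ \text{ and }\ 2(r-1)d'+d''\leq0\\ \hline
\sF_4&3\dsh+5\dlo\leq0\ \text{ and }\ 5\dsh+6\dlo\leq0\\ \hline
\sG_2&2\dsh+3\dlo\leq0\ \text{ and }\ \dsh+2\dlo\leq0\\ \hline
\end{array}
$$
\end{prop}

\begin{proof}
The number $\deg\sv^{\omega_j}$ is the coefficient of $\alpha_j$ in $\sum_{\alpha\in\Phi_J^+}d_\alpha\alpha$, so Theorem~\ref{thm:bound}(3) can be checked one component at a time. In a simply laced component $d_\alpha$ is a nonzero constant, which gives the first row.

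In types $\sB_r$, $\sC_r$ and $\sBC_r$ the sum is $\sum_k(2(r-k)d'+d'')e_k$, and the $j$th fundamental coweight is a positive multiple of $e_1+\cdots+e_j$. The conditions are therefore $(2r-j-1)d'+d''\leq0$ for $1\leq j\leq r$, and those for $j=1$ and $j=r$ imply the rest.

In type $\sF_4$ the positive short roots have sum $(6,12,18,10)$ in the basis of simple roots, and the positive long roots have sum $(10,18,24,12)$. The second and third inequalities are positive combinations of the first and fourth. In type $\sG_2$ the two sums are $(4,2)$ and $(6,4)$.
\end{proof}

\begin{remark}
Substitution recovers the tables of \cite[Proposition~6.11]{GLP}. In the reduced case let $a$ and $b$ be the values of $L$ on the reflections in short and long simple roots. Then $(\dsh,\dlo)=(-a,-b)$ always satisfies the conditions, $(a,b)$ never does, and the remaining choices require
$$
\begin{array}{|c||c|c|c|c|}\hline
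(\dsh,\dlo)&\sB_r&\sC_r&\sF_4&\sG_2\\ \hline
(a,-b)&a\leq(r-1)b&(r-1)a\leq b&5a\leq6b&2a\leq3b\\ \hline
(-a,b)&a\geq2(r-1)b&(r-1)a\geq2b&3a\geq5b&a\geq2b\\ \hline
\end{array}
$$
In type $\sBC_r$ we have $d'=\pm b$, where $b=L(s_1)$ if $r>1$, and $d''=\pm L(s_n)\pm L(s_0)$. The last two signs are those of $\deg(\sv_{\alpha_n}\sv_{2\alpha_n})$ and $\deg\sv_{2\alpha_n}$. The condition is $d''\leq(r-1)b$ when $d'=-b$, and $d''\leq-2(r-1)b$ when $d'=b$. For $r=1$ it is simply $d''\leq0$.
\end{remark}

\end{document}
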